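# The asymptotic Plateau problem with prescribed curvature on general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sui and Sun found smooth complete graphs of prescribed $\sigma_k$-curvature in hyperbolic space when the asymptotic boundary is a round sphere, assuming a subsolution and compatibility conditions. Under their monotonicity condition on the prescribed function, we determine exactly which smooth bounded domains always admit a solution. These include all mean-convex domains, and neither a subsolution nor a compatibility condition is needed. We also remove the auxiliary homogeneous solution from their Gauss curvature theorem. Finally, we solve the Guan–Spruck constant curvature problem for general curvature functions and every $\sigma\in(0,1)$.

## 1. Introduction

Let $n\ge2$ and $\mathbb H^{n+1}=\{z=(x,t):x\in\mathbb R^n,\ t>0\}$, with metric $t^{-2}|dz|^2$. Throughout, $\Omega\subset\mathbb R^n$ is a smooth bounded domain and $d$ is the distance to $\partial\Omega$. The principal curvatures of $\partial\Omega$, positive for a ball, form the vector $\kappa^\partial\in\mathbb R^{n-1}$.

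Let $K\subset\mathbb R^n$ be an open convex symmetric cone containing the positive cone. We always assume that $f\in C^\infty(K)\cap C(\overline K)$ is symmetric, concave and homogeneous of degree one, and that
$$f>0,\ \ \partial_if>0\ \text{ in }K,\qquad f=0\ \text{ on }\partial K,\qquad f(1,\dots,1)=1.$$
Where stated, we also assume
$$\sum_i\partial_if(\lambda)\,\lambda_i^2\ge f(\lambda)^2\quad\text{in }K.\tag{Q}$$
Let $H_k=\sigma_k/\binom nk$, with $H_{n+1}=0$. All these conditions hold for $f=(H_k/H_l)^{1/(k-l)}$, $0\le l<k\le n$, on the Gårding cone $\Gamma_k$, and in particular for $H_k^{1/k}$. Indeed, by the Newton–Maclaurin inequalities,
$$\sum_i\partial_if\,\lambda_i^2=\frac f{k-l}\Big((n-l)\frac{H_{l+1}}{H_l}-(n-k)\frac{H_{k+1}}{H_k}\Big)\ge f\frac{H_{l+1}}{H_l}\ge f^2 .$$

Given $0<\psi\in C^\infty(\mathbb H^{n+1})$, we seek $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ such that
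$$u>0,\quad\kappa[u]\in K,\quad f(\kappa[u])=\psi(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{P}$$
Here $\kappa[u]$ denotes the hyperbolic principal curvatures of the graph for the upward normal. Such a graph is properly embedded, hence complete.

### Previous results

*Variable $\psi$.* For $f=H_k^{1/k}$ with $k<n$, Sui and Sun [SS, Theorem 1.2] solved (P) when $\Omega$ is a ball and
$$\psi_t\ge\psi/t.\tag{M}$$
They also assumed compatibility conditions and a subsolution $\underline u$ with $-\lambda(D^2\underline u)\in\Gamma_{k+1}$ near $\partial\Omega$. On other domains they had obtained locally Lipschitz weak solutions [SS2].

For $k=n$, [SS, Theorem 1.1] does not need (M). It assumes a subsolution and a locally convex solution $v\in C^2(\Omega)\cap C(\overline\Omega)$ of the homogeneous problem. For $n=2$ the function $v$ is unnecessary [S].

Jiao and Jiao [JJ, §6] improved the existence theorem by allowing more general comparison graphs than the hemisphere. In Euclidean space, Pogorelov estimates relative to a given admissible comparison graph were recently proved by Qiu–Yan [QY] and Zhou [Z]. Constructing such a graph, strictly separated from the solution, is a separate problem.

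*Constant $\psi=\sigma\in(0,1)$.* On mean-convex domains, Guan and Spruck [GS] solved (P) for general $f$ when $\sigma>\sigma_0\approx0.37$, and expected the result for all $\sigma$. Xiao lowered the threshold to about $0.146$ (see the account in [ShS]). The full range is known when $K$ is the positive cone [GSX], and for particular operators. These include $H_k^{1/k}$ (Mei–Yan [MY]; see also Wang [W]) and the geometric mean of $p$-fold sums (Shi–Sui [ShS]).

### New results

**Theorem 1.** *Let $f$ satisfy (Q). The following are equivalent.*

*(a) At every point of $\partial\Omega$,*
$$(-\kappa^\partial,0)\notin K.\tag{B}$$

*(b) For every smooth $\psi>0$ satisfying (M), problem (P) has a unique solution.*

*(c) Problem (P) has a solution for some smooth $\psi>0$ that satisfies (M) and $\lim_{t\to0}\psi(x,t)/t=0$ on $\partial\Omega$.*

For $K=\Gamma_k$, condition (B) says that at each boundary point $(-1)^j\sigma_j(\kappa^\partial)\le0$ for some $1\le j\le k$. It holds for every mean-convex domain, and for every domain when $k=n$. For $(n,k)=(3,2)$ it says only that the two boundary curvatures are never both negative.

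**Theorem 2.** *Let $f=H_n^{1/n}$, let $\Omega$ be any smooth bounded domain, and let $\psi>0$ be any smooth function. As in [SS], let $\underline u\in C^4(\Omega)\cap C(\overline\Omega)$ be a strictly locally convex subsolution of (P), vanishing on $\partial\Omega$, whose small positive level sets are regular. Then (P) has a solution $u\ge\underline u$.*

This is [SS, Theorem 1.1] with the hypothesis on $v$ deleted.

**Theorem 3.** *Let $\Omega$ be mean-convex. For every $f$, without (Q), and every $\sigma\in(0,1)$, problem (P) with $\psi\equiv\sigma$ has a solution with bounded gradient and bounded hyperbolic principal curvatures.*

The main tool is an inequality for the largest *Euclidean* principal curvature in which the most singular terms cancel (Lemma 5). We use it to solve $f(\kappa[v_\tau])=\tau v_\tau$ with interior $C^2$ bounds independent of $\tau\to0$ (Proposition 9). These graphs replace the hemisphere of [SS].

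## 2. Preliminaries

### Regularized operators

Extend $f$ by zero outside $K$. It is then continuous and nondecreasing in each variable. Put $H(\lambda)=\frac1n\sum\lambda_i$, $\mathbf 1=(1,\dots,1)$ and $\mathbf j=(1,\dots,1,0)$. Concavity gives $f\le H$ on $K$. For $0\le\theta\le\frac14$ let
$$f_\theta(\lambda)=f\big((1-\theta)\lambda+\theta H(\lambda)\mathbf 1\big),\qquad K_\theta=\{f_\theta>0\}.$$
Then $K\subset K_\theta\subset\{H>0\}$, and $f_\theta\to f$ locally uniformly as $\theta\to0$. The function $f_\theta$ satisfies our standing assumptions on $K_\theta$. It inherits (Q) by Jensen's inequality.

Let $F_\theta$ be the corresponding function of symmetric matrices. We say that a matrix lies in a cone if its eigenvalue vector does. From now on $f_i=\partial_if_\theta$ and $T=\sum f_i$. On $K_\theta$ we have
$$\sum f_i\lambda_i=f_\theta,\quad T\ge1,\quad f_i\ge\frac{\theta T}n,\quad F_\theta^{ij}X_{ij}\ge F_\theta(X)\ge0\ \text{ for }X\in\overline{K_\theta}.\tag{2.1}$$
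There is also $c_0=c_0(K)>0$ such that
$$f_j\ge c_0T\quad\text{whenever}\quad(1-\theta)\lambda_j+\theta H(\lambda)\le0.\tag{2.2}$$

This is a form of R. Yuan's partial uniform ellipticity. By the chain rule it suffices to prove it for $\theta=0$. Let $J=\{i:\lambda_i\le\lambda_j\}$. The vector equal to $0$ on $J$ and $1$ elsewhere lies in $K$. By openness, so does the vector equal to $-c$ on $J$ and $1$ elsewhere, for some $c=c(K)>0$. Concavity gives $f_i\le f_j$ for $i\notin J$. Hence (2.1) gives $c\sum_{i\in J}f_i\le\sum_{i\notin J}f_i\le nf_j$, which proves (2.2).

### The equation in Euclidean terms

All geometric quantities other than $\kappa$ are Euclidean. Let $\Sigma$ be the graph of $u$, with upward normal $\nu$, second fundamental form $b$ and principal curvatures $k_1\ge\dots\ge k_n$. Let $e_t$ be the vertical unit vector, and set
$$\mu=\nu\cdot e_t,\qquad y=\mu/u,\qquad W=W[u]=b+yI .$$
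Since $\kappa_i=uk_i+\mu$, the equation in (P) is the case $\theta=0$, $\chi=\psi/t$ of
$$F_\theta(W[u])=\chi(x,u)>0.\tag{E}$$
Condition (M) reads $\chi_t\ge0$.

For a function $\Phi$ on a half-space, put $\mathcal M\Phi=D^2\Phi-t^{-1}\Phi_tI$. A level set of $\Phi$ with normal $-D\Phi/|D\Phi|$ has
$$W=|D\Phi|^{-1}\,\mathcal M\Phi\big|_{D\Phi^\perp}.\tag{2.3}$$
Note that $\mathcal M|z|^2=0$ and $\mathcal M(t^2)=-2\operatorname{diag}(1,\dots,1,0)$. In the $n$ variables $\zeta=(x_1,\dots,x_{n-1},t)$ we will use
$$P_\alpha=|\zeta|^\alpha(|\zeta|^2+t^2),\qquad-\mathcal MP_\alpha=|\zeta|^\alpha\big(2\operatorname{diag}\mathbf j+O(\alpha)\big),\tag{2.4}$$
where the error is uniform in $\zeta$.

The following comparison property is immediate from the definition of $W$.

**(C)** If $u,v>0$ and $u-v$ has a positive local maximum, then $W[u]<W[v]$ there.

We use the following standard regularity theory [Kr, Sa].

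**(R)** Consider a Bellman equation $\inf_\omega\{a_\omega^{ij}(x,u,Du)u_{ij}+b_\omega(x,u,Du)\}=0$ whose coefficients are smooth and uniformly elliptic, uniformly in $\omega$. A $C^1$ bound for a smooth solution gives an interior $C^{2,\alpha}$ bound. The bound is global for a smooth domain and smooth Dirichlet data. If the individual operators are affine in $(Du,D^2u)$, with uniformly Hölder coefficients depending only on $x$, then a $C^0$ bound suffices in the interior.

For fixed $\theta>0$ this applies to (E), written for a graph in any direction, because (2.1) gives
$$\inf_{X\in K_\theta}\frac{F_\theta^{ij}(X)W_{ij}-\chi}{\sum_i F_\theta^{ii}(X)}=0.$$
The constants do not depend on a positive lower bound for $\chi$.

We will also pass to limits as $\theta\to0$. Suppose that $u$, $1/u$, $|Du|$ and $k_1$ are locally bounded above, and $\chi$ is fixed. Then $W$ is locally bounded, since its trace is positive. For small $\theta$ it stays in a compact subset of $K$. The Evans–Krylov and Schauder estimates then give compactness in $C^\infty_{\rm loc}$.

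### Barriers

Fix $R$ with $|x|^2+1\le R^2$ on $\Omega$. Fix $r_0>0$ smaller than the radius of a tubular neighbourhood of $\partial\Omega$.

**Lemma 4.** *Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be positive in $\Omega$, solve (E), and equal $\varepsilon\in[0,1]$ on $\partial\Omega$.*

1. *We have $u\le R$. This also holds with $\Omega$ replaced by an open subset.*
2. *If $\chi(x,u)\le M$, then $u\ge cd$ with $c=c(M,\Omega)>0$. If also $f_\theta(\mathbf j)>0$, then $u^2\ge c'd$, where $c'>0$ depends in addition on $f_\theta(\mathbf j)$.*
3. *Assume (B), and let $\tau>0$. There is $c_\tau>0$ such that for $\theta\le c_\tau$ we have $f_\theta(-\kappa^\partial,0)<\tau$ on $\partial\Omega$, and $\chi(x,u)\ge\tau$ implies $u^2\le\varepsilon^2+2d/c_\tau$.*

*Proof.* We use (C) and (2.3).

(1) The hemisphere $\sqrt{R^2-|x|^2}$ has $W=0$.

(2) The cap $v=\sqrt{4\rho^2-|x-x_0|^2}-\rho$ has $W=I/(2v)\ge I/(2\rho)$ where $v>0$. Taking $\rho=cd(x_0)$ with $c$ small gives $u(x_0)\ge cd(x_0)$.

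Over a ball $B_{r_0}(x_1)\subset\Omega$, the ellipsoid $v=\delta\sqrt{r_0^2-|x-x_1|^2}$, with $0<\delta<1$, satisfies
$$F_\theta(W[v])\ge\frac{1-\delta^2}{\delta r_0}f_\theta(\mathbf j).$$
For small $\delta$ it therefore lies below $u$. This gives the second bound where $d\le r_0$. Elsewhere the second bound follows from the first.

(3) Let $\bar u=\sqrt{\varepsilon^2+2d/c}$. At a positive maximum of $u-\bar u$ we have $\bar u<R$, so $d<cR^2/2$. Apply (2.3) to $\Phi=d-ct^2/2$. It shows that $W[\bar u]$ has eigenvalues $(-\kappa^\partial,0)+O(c)$ there, with $\kappa^\partial$ taken at the nearest boundary point. By (B), $f(-\kappa^\partial,0)=0$. Hence $f_\theta(-\kappa^\partial,0)$ and $F_\theta(W[\bar u])$ are both less than $\tau$ if $\theta\le c$ and $c$ is small. This contradicts (C). ∎

## 3. The largest Euclidean principal curvature

Let $u$ be a smooth solution of (E). We compute in an orthonormal frame $e_i$ that diagonalizes $b$ at the point considered. We write $W_i=k_i+y$. Subscripts on functions denote covariant derivatives on $\Sigma$. Put
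$$p=\frac{\nabla u}u,\qquad Q=\sum f_ik_i^2,\qquad S=Q-Ty^2,\qquad L=F_\theta^{ij}\nabla_{ij}-T\,p\cdot\nabla .$$

The Gauss and Weingarten formulas $\nabla_{ij}z=b_{ij}\nu$ and $\nu_i=-k_ie_i$ give $y_i=-\sum_jW_{ij}p_j$ and $\nabla_ip_j=yb_{ij}-p_ip_j$. By the Codazzi equations and the differentiated equation,
$$y_{11}=-\sum_jp_jb_{11j}+2W_1p_1^2-yW_1k_1,\qquad\sum_if_ib_{iij}=\chi_j+TW_jp_j.\tag{3.1}$$
For an ambient function $\Phi$ we obtain
$$L\Phi=\sum f_i\,\mathcal M\Phi(e_i,e_i)+\chi\,D\Phi\cdot\nu;\qquad\text{in particular}\quad Lu=\chi\mu-\frac Tu.\tag{3.2}$$
Using $\nu_{ii}=-\sum_jb_{iij}e_j-k_i^2\nu$, (3.1) and $p=(e_t-\mu\nu)/u$, we get
$$L\nu=-S\nu-\frac{Ty}u\,e_t-\nabla\chi.\tag{3.3}$$

**Lemma 5.** *Let $w>0$ and $g$ be smooth functions on $\Sigma$. At an interior positive local maximum of $k_1e^g/w$, with $\mathcal I=\{i:|k_i|\ge k_1/2\}$,*
$$\begin{aligned}&Lg+\frac14\sum f_ig_i^2+4f_1p_1g_1-\frac{Lw+Sw+4f_1p_1w_1}w+\chi k_1+\frac{\chi_{11}+4p_1\chi_1}{k_1}\\&\qquad\le2\sum_{i\in\mathcal I}f_i\Big(g_i^2+\frac{|g_iw_i|}w\Big).\end{aligned}\tag{3.4}$$

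*Proof.* A constant multiple $\varphi$ of $we^{-g}$ touches $k_1$ from above at the point. Let $m$ be the multiplicity of $k_1$ there. The first and second order conditions for $\varphi I-b\ge0$ (see [BCD, Lemma 5]) are
$$b_{lri}=\varphi_i\delta_{lr}\quad(l,r\le m),\qquad\varphi_{ii}\ge b_{11ii}+2\sum_{l>m}\frac{b_{1li}^2}{k_1-k_l}.$$
In particular $b_{11i}=\varphi_i$, and $b_{ll1}=b_{1ll}=0$ for $1<l\le m$.

We also have the commutation formula $b_{11ii}=b_{ii11}+k_1^2k_i-k_1k_i^2$. Differentiate (E) twice, and use concavity with the Andrews–Gerhardt formula for the second derivative of $F_\theta$ (as in [SUW]). This gives
$$\sum f_ib_{ii11}+Ty_{11}\ge\chi_{11}+2\sum_{l>m}\frac{f_l-f_1}{k_1-k_l}\varphi_l^2 .$$
Now sum the inequalities for $\varphi_{ii}$ with weights $f_i$, keeping only the terms $i=1$ and $i=l$ of the double sum. With (3.1) and $\sum f_ik_i=\chi-Ty$, we find
$$L\varphi\ge\chi_{11}+\chi k_1^2-Sk_1-2TW_1p_1^2+2\sum_{l>m}\frac{f_l\varphi_l^2}{k_1-k_l}+2\sum_{l>m}\frac{f_lb_{ll1}^2}{k_1-k_l}.$$

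The last sum cancels the singular term $-2TW_1p_1^2$. Indeed, completing squares and using (3.1),
$$\begin{aligned}2\sum_{l>m}\frac{f_lb_{ll1}^2}{k_1-k_l}&\ge4p_1\sum_{l>m}f_lb_{ll1}-2p_1^2\sum_{l>m}f_l(k_1-k_l)\\&=4p_1(\chi_1+TW_1p_1-f_1\varphi_1)-2p_1^2(TW_1-\chi).\end{aligned}$$
Put $\xi_i=\varphi_i/\varphi=w_i/w-g_i$. Discarding $2\chi p_1^2$, we obtain
$$\frac{L\varphi}\varphi+4f_1p_1\xi_1\ge-S+\chi k_1+\frac{\chi_{11}+4p_1\chi_1}{k_1}+\frac43\sum_{i\notin\mathcal I}f_i\xi_i^2 .$$
On the other hand,
$$\frac{L\varphi}\varphi=\frac{Lw}w-Lg+\sum f_i\Big(g_i^2-\frac{2g_iw_i}w\Big).$$
For $i\notin\mathcal I$, the last bracket equals $-g_i^2-2g_i\xi_i\le-\frac14g_i^2+\frac43\xi_i^2$. For $i\in\mathcal I$, bound it by absolute values. This proves (3.4). ∎

The first consequence is a Pogorelov estimate of the type in [SUW, SS], with the same weight $\mu-a$.

**Lemma 6.** *Let $\Sigma$ be a compact graph with boundary that solves (E), lies in a compact set $Z\subset\mathbb H^{n+1}$, and has $\mu\ge2a>0$. Let $\eta$ be smooth near $Z$, with $\mathcal M\eta|_{T\Sigma}\in\overline K$ at the points of $\Sigma$ where $\eta>0$. Then*
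$$\max_\Sigma\eta_+^4k_1\le C\Big(1+\max_{\partial\Sigma}\eta_+^4(k_1)_+\Big),$$
*where $C$ depends only on $n$, $a$, $Z$, $\min_Z\chi$ and the $C^2(Z)$ norms of $\eta$ and $\chi$.*

*Proof.* Take $w=\mu-a$ and $g=4\log\eta$. It suffices to consider an interior maximum of $\eta_+^4k_1/w$ at which $\eta>0$ and $k_1\ge1$. By (3.2) and (2.1),
$$Lg+\tfrac14\sum f_ig_i^2=4L\eta/\eta\ge-C/\eta.$$
We have $w_i=-k_iu_i$, so $p_1w_1\le0$. Since $y\le1/u$, (3.3) gives $Lw+Sw\le-aQ+C$. Thus (3.4) yields
$$aQ+\chi k_1-\frac C\eta\le C\sum_{i\in\mathcal I}f_i\Big(\frac1{\eta^2}+\frac{|k_i|}\eta\Big).$$
If $\eta k_1$ is large, the right side is at most $aQ$ and $\chi k_1>C/\eta$, a contradiction. Hence $\eta k_1\le C$ at the maximum. ∎

## 4. Proof of Theorem 3

By [GS, Theorem 1.3], for every $\sigma\in(0,1)$ and small $\varepsilon>0$ there is an admissible $u^\varepsilon\in C^\infty(\overline\Omega)$ with
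$$f(\kappa[u^\varepsilon])=\sigma,\qquad u^\varepsilon|_{\partial\Omega}=\varepsilon,\qquad\sqrt{1+|Du^\varepsilon|^2}\le1/\sigma.$$
That theorem also assumes $\lim_{s\to\infty}f(\lambda_1,\dots,\lambda_n+s)\ge1+\varepsilon_0$ uniformly near $\mathbf 1$. This is automatic, because $f(1,\dots,1,2)>1$.

Fix $\sigma'\in(\sigma,1)$. As $\rho$ grows from $0$ to $d(x)$, the spherical cap over $B_\rho(x)$ with $\kappa=\sigma'\mathbf 1$ cannot touch the graph from below. Therefore
$$cd\le u^\varepsilon\le\varepsilon+d/\sigma .$$

Put $\Lambda=(1+1/\sigma)^2+1$ and $h_0=r_0/(\Lambda+1)$. Suppose that $h=d(x_0)\in[\varepsilon,h_0]$. The point $q=x_0+\Lambda h\,Dd(x_0)$ has $d(q)=(\Lambda+1)h$.

Apply the hyperbolic isometry $z\mapsto(z-(q,0))/h$. Over $\{|x|\le\Lambda+\frac12\}$, the new graph has bounded slope and height between two positive constants, uniformly in $\varepsilon$ and $x_0$. The function
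$$\eta=(\Lambda+\tfrac12)^2-|z|^2$$
has $\mathcal M\eta=0$. It is negative on the boundary of this piece of the graph, and at least $1$ at the point corresponding to $x_0$. Lemma 6 with $\chi=\sigma/t$ gives, after scaling back, $k_1(x_0)\le C/h$.

In particular $k_1\le C$ on $\{d=h_0\}$. Lemma 6 with $\eta\equiv1$ then gives $k_1\le C$ on $\{d\ge h_0\}$. Thus $\kappa_1=u^\varepsilon k_1+\mu\le C$ on $\{d\ge\varepsilon\}$. Since $\sum\kappa_i>0$, all the hyperbolic curvatures are bounded there. A subsequence of $u^\varepsilon$ converges in $C^\infty_{\rm loc}(\Omega)$, and uniformly on $\overline\Omega$, to the required solution. ∎

## 5. Regularized Dirichlet problems

In Sections 5–7 we assume (B) and (Q).

If $\chi_t\ge0$, then (3.3) gives $L\mu\le(|D\chi|-Q)\mu$. So at an interior positive maximum of $\eta(u)/\mu$,
$$\frac{\nabla\eta}\eta=\frac{\nabla\mu}\mu,\qquad\frac{\eta''}\eta\sum f_iu_i^2+\frac{\eta'}\eta\Big(\chi\mu-\frac Tu\Big)\le\frac{L\mu}\mu\le|D\chi|-Q.\tag{5.1}$$

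**Lemma 7.** *Let $\chi_t\ge0$, and let $\varepsilon,\tau\in(0,1]$ satisfy $\tau\le\chi(\cdot,\varepsilon)\le1/\varepsilon$ on $\overline\Omega$. For $0<\theta\le c_\tau$, equation (E) has a solution $u\in C^\infty(\overline\Omega)$ with $u=\varepsilon$ on $\partial\Omega$. Its gradient is bounded independently of $\theta$. If $\chi\equiv\tau$, then $y\ge c_\tau'>0$ independently of both $\varepsilon$ and $\theta$.*

*Proof.* Use the continuity method with $\chi^s=(1-s)/\varepsilon+s\chi$, starting from $u\equiv\varepsilon$. The linearized operator has zeroth order coefficient $-Ty/u-\chi_t^s<0$, which gives openness.

By (C) and Lemma 4,
$$\varepsilon\le u\le\min\Big\{R,\sqrt{\varepsilon^2+2d/c_\tau}\Big\}.$$
Hence $|Du|\le1/(c_\tau\varepsilon)$ on $\partial\Omega$. Take $\eta=e^{-\Lambda u}$ in (5.1). At an interior maximum we get $\Lambda(1/R-\chi^s\mu)\le|D\chi^s|$, which bounds $\mu$ from below if $\Lambda$ is large. This gives a global gradient bound independent of $\theta$. Closedness follows from (R).

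Now let $\chi\equiv\tau$. On $\partial\Omega$ we have $y\ge(1+c_\tau^{-2})^{-1/2}$. At an interior minimum of $y$ we have $Lu/u\le L\mu/\mu$. By (3.2) and (3.3), this says $S\le-\tau y$. Then (Q) gives
$$\tau^2\le\sum f_iW_i^2=S+2\tau y\le\tau y,$$
so $y\ge\tau$ there. ∎

The next estimate uses Korevaar's cutoff method, with a cutoff in the height.

**Lemma 8.** *Let $\chi_t\ge0$ and $s>0$. Let $u\le R$ solve (E) in $\Omega$, with continuous boundary values less than $s$. If $\theta\le\mu^2$ on $\{u>s\}$, then $|Du|\le C$ on $\{u\ge2s\}$. The constant depends only on $K$, $s$, $R$ and $\sup_{\overline\Omega\times[s,R]}|D\chi|$.*

*Proof.* Let $\eta=e^{\Lambda(u-s)}-1$ with $\Lambda\ge2/s$, and put $\omega=\eta'/\eta\ge\Lambda$. At a positive maximum of $\eta/\mu$, (5.1) gives
$$\omega\Big(\Lambda\sum f_iu_i^2-\frac Ts\Big)+Q\le|D\chi|.$$
Suppose $\mu<\frac12$ there, so that $\sum u_i^2\ge\frac34$. Note that $y\le\mu\omega/2$. Whenever $u_i\ne0$, the first identity in (5.1) gives $k_i=-\mu\omega$, and hence $W_i\le-\mu\omega/2$.

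If $\theta H(W)\le\mu\omega/4$, then (2.2) gives $\sum f_iu_i^2\ge\frac34c_0T$. Otherwise $\theta>0$ and $H(b)=H(W)-y\ge\mu\omega/(8\theta)$. Then (2.1) and $\theta\le\mu^2$ give
$$Q\ge\theta TH(b)^2\ge T\omega^2/64\ge T\Lambda\omega/64 .$$
In both cases $\omega T(c\Lambda-1/s)\le|D\chi|$ with $c=c(K)>0$. This fails for large $\Lambda$. So $\mu\ge\frac12$ at the maximum, and $\eta/\mu\le2e^{\Lambda R}$ everywhere. ∎

## 6. The comparison graphs

**Proposition 9.** *For $0<\tau\le1/(2R)$ there is $v_\tau\in C^\infty(\Omega)\cap C(\overline\Omega)$ with*
$$F_0(W[v_\tau])=\tau,\qquad v_\tau|_{\partial\Omega}=0,\qquad cd\le v_\tau\le R,\qquad k_1[v_\tau]\le C\ \text{ in }\Omega,$$
*where $c,C>0$ are independent of $\tau$. On each compact subset of $\Omega$, the $C^2$ norm of $v_\tau$ is bounded independently of $\tau$.*

*Proof.* Fix $\tau$ and a small $\theta>0$. Let $\varepsilon\to0$ in Lemma 7, using Lemma 4 and (R). We obtain a smooth solution $u$ of $F_\theta(W[u])=\tau$ with
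$$cd\le u\le R,\qquad c'd\le u^2\le2d/c_\tau,\qquad\mu\ge c_\tau'u.\tag{6.1}$$
Here $c$ depends only on $\Omega$, while $c'$ may depend on $\theta$. By Lemma 8,
$$|Du|\le C(s)\ \text{ on }\{u\ge2s\}\quad\text{whenever }\theta\le(c_\tau's)^2,\tag{6.2}$$
with $C(s)$ independent of $\tau$ and $\theta$. We will bound $k_1$ independently of $\tau$ and $\theta$, for $\theta$ small depending on $\tau$.

Identify $\mathbb R^n$ with $\{t=0\}$, and write
$$U=\{(x,t):x\in\Omega,\ 0\le t<u(x)\},\qquad E=\{t\ge0\}\setminus U.$$

**Step 1: reflection.** We claim that, for $z\in\Sigma$ and $q\in\Omega$,
$$|z-q|^2<2r_0d(q)\quad\Longrightarrow\quad(z-q)\cdot\nu(z)\ge0.\tag{6.3}$$
The proof is a form of Alexandrov reflection.

For $s>0$ let $U_s=\{(x,t):x\in\Omega,\ 0\le t\le u(x)-s\}$. This set is compact and disjoint from $E$. Consider pairs $z_1\in E$, $z_2\in U_s$ with $z_1$ on the segment $[q,z_2]$. If (6.3) fails, the ray from $q$ enters $U$ at $z$. So for small $s$ the minimum $\rho^2$ of $|z_1-q||z_2-q|$ over such pairs satisfies $0<\rho^2<2r_0d(q)$. Take a minimizing pair, and note that $z_1\ne z_2$.

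Suppose its ray is horizontal. Then $z_1$ lies in a closed ball of radius $r_0$ contained in $\mathbb R^n\setminus\Omega$, and $z_2$ lies beyond that ball. Thus $\rho^2$ is at least the power of $q$ with respect to the ball. This power is at least $(d(q)+r_0)^2-r_0^2$, a contradiction.

Hence the two heights satisfy $0<t_1<t_2$. The inversion $\iota$ in $\partial B_\rho(q)$ is a hyperbolic isometry, and $\iota(z_1)=z_2$. By minimality, $z_1$ and $z_2$ are boundary points of $E$ and $U_s$, and the interiors of $\iota(E)$ and $U_s$ are disjoint near $z_2$. So $\iota(\Sigma)$ touches the graph of $u-s$ from above at $z_2$, with the same normal. Since $W[u-s]\ge W[u]$,
$$\tau t_1=f_\theta(\kappa[\iota(\Sigma)])\ge f_\theta(\kappa[u-s])\ge\tau t_2.$$
This contradiction proves (6.3).

**Step 2: the normal.** Let $r=r_0/4$. Fix a smooth horizontal vector field $N(x)$ with $|N|\le1$ and $N=-Dd$ on $\{d\le r\}$. We claim that
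$$|\nu-N|\le C_1(u+\mu)\quad\text{on }\Sigma,\qquad C_1=C_1(\Omega).\tag{6.4}$$
Since $u\ge cd$, it suffices to consider points $z=(x,u)$ with $d(x)\le r$ and $u<r$.

For a horizontal unit vector $e$, put $q=x-rN+\sqrt{r^2-u^2}\,e$. The ball $B_{2r}(x-2rN)$ lies in $\Omega$, so
$$4r\,d(q)\ge4r^2-|q-x+2rN|^2=|q-x|^2+2u^2>|z-q|^2.$$
Thus (6.3) applies. Choosing $e$ along the horizontal part of $\nu$ gives
$$N\cdot\nu\ge\sqrt{1-u^2/r^2}\,\sqrt{1-\mu^2}-\mu u/r.$$
So the angle between $N$ and $\nu$ is at most $\arcsin(u/r)+\arcsin\mu$. This proves (6.4).

Now use (6.4) where $u\le1/(2C_1)$, and (6.2) with $s=1/(4C_1)$ elsewhere. For all sufficiently large $A\ge1$, independently of $\tau$ and $\theta$,
$$(N+Ae_t)\cdot\nu\ge\tfrac12\quad\text{on }\Sigma.\tag{6.5}$$

**Step 3: curvature at infinity.** We claim that
$$\limsup_{u\to0}k_1\le\max_{\partial\Omega}|\kappa^\partial|.\tag{6.6}$$
In this step only, constants may depend on $\tau$ and $\theta$.

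Take $z_j\in\Sigma$ with heights $h_j\to0$. Use horizontal coordinates $(x',x_n)$ centred at the nearest point of $\partial\Omega$, with inner normal $e_n$ and with the other axes in principal directions. Let $a^j$ be the value of $\kappa^\partial$ at that point. Along a subsequence, $a^j\to a$. By (6.1), near the origin $\Sigma$ lies in the set
$$x_n=\tfrac12\sum a_i^jx_i^2+O(|x'|^3+t^2),\tag{6.7}$$
and $U$ contains the side of this set where $x_n$ is larger.

By (6.5), $\nu\cdot(Ae_t-e_n)\ge\frac14$ near the origin. So, over compact parts of the half-plane $\{x_n=0,\ t>0\}$, the surfaces $\Sigma/h_j$ are uniformly Lipschitz graphs in the direction $Ae_t-e_n$. They converge uniformly to the half-plane and solve $F_\theta(W)=h_j\tau$. By (R), they converge in $C^2_{\rm loc}$.

We may therefore write $\Sigma$ as $x_n=h_j^2g_j(x'/h_j,t/h_j)$. The functions $g_j(\zeta)$ are defined on sets exhausting the half-plane. They are locally bounded by (6.7), and $h_jg_j\to0$ in $C^2_{\rm loc}$. In the rescaled variables,
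$$W=\frac{-\gamma_jD^2g_j\gamma_j+t^{-1}\partial_tg_j\,I}{\sqrt{1+h_j^2|Dg_j|^2}},\qquad\gamma_j=(I+h_j^2Dg_j\otimes Dg_j)^{-1/2}.$$
Regard $\gamma_j$ and the denominator as given coefficients; they converge in $C^1_{\rm loc}$. By the last part of (R), a subsequence of $g_j$ converges in $C^2_{\rm loc}$ to a function $g$ with
$$F_\theta(-\mathcal Mg)=\tau,\qquad\Big|g-\tfrac12\sum a_ix_i^2\Big|\le Ct^2\qquad(t>0).$$

We have $f_\theta(-a,0)<\tau$ and $f_\theta(\mathbf j)>0$. So there is $\beta>0$ with $f_\theta((-a,0)+\beta\mathbf j)=\tau$. Then $g_*=\frac12\sum a_ix_i^2+\frac\beta2t^2$ solves the same equation as $g$. The difference $\phi=g-g_*$ satisfies $|\phi|\le Ct^2$ and $G^{il}(\mathcal M\phi)_{il}=0$, where $\operatorname{tr}G=1$ and $G\ge\theta I/n$.

By (2.4), $G^{il}(\mathcal MP_\alpha)_{il}<0$ for small $\alpha>0$. For any $\delta>0$, the functions $\pm\phi-\delta P_\alpha$ are nonpositive on $\{t=0\}$ and for large $|\zeta|$. They have no interior maximum. Hence $|\phi|\le\delta P_\alpha$, and so $\phi=0$.

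The principal curvatures at $z_j$ therefore converge to $(-a,-\beta)$. This proves (6.6).

**Step 4: the maximum principle.** Put
$$w=(N+Ae_t)\cdot\nu-\tfrac14\in[\tfrac14,2A],\qquad g=-Bu,$$
with $A$ and $B$ chosen below. By (6.6), it suffices to bound $k_1$ at an interior positive maximum of $k_1e^g/w$.

Since $N$ does not depend on $t$, (3.2) gives $|LN|\le CT$. By (3.3),
$$-(Lw+Sw)\ge\frac14(Q-Ty^2)+\frac{ATy}u-CT-C\sum f_i|k_i|.$$
Next, $w_1=-k_1(N\cdot e_1+Au_1)+D_{e_1}N\cdot\nu$. We have $|p_1|\le1/u$, and $|N\cdot e_1|\le C_1(u+\mu)$ by (6.4). Hence
$$-4f_1p_1w_1\ge\frac{4Ak_1f_1u_1^2}u-Cf_1k_1(1+y)-\frac{CT}u .$$
These constants depend only on $\Omega$. Add the two inequalities, and use Cauchy's inequality, $y^2\le y/u$ and $u\le R$. For some $C_2=C_2(\Omega)$ we get
$$-(Lw+Sw+4f_1p_1w_1)\ge\frac Q8+(A-C_2)\frac{Ty}u-\frac{C_2T}u+\frac{4Ak_1f_1u_1^2}u.$$
Since $\tau u\le\frac12$, (3.2) also gives
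$$Lg+4f_1p_1g_1\ge\frac{BT}{2u}-\frac{4Bf_1u_1^2}u.$$

Fix $A\ge C_2$ for which (6.5) holds, and set $B=8C_2$. If $k_1\ge2B$, then (3.4) becomes
$$\frac Q{16A}\le C\sum_{i\in\mathcal I}f_i(1+|k_i|).$$
So some $i\in\mathcal I$ has $k_i^2\le C(1+|k_i|)$, and $k_1\le2|k_i|\le C$. Thus $k_1\le C$ on $\Sigma$, independently of $\tau$ and $\theta$.

Finally let $\theta\to0$ with $\tau$ fixed. By (6.1), (6.2) and the curvature bound, a subsequence converges in $C^\infty_{\rm loc}$ to a function $v_\tau$. The bounds $cd\le v_\tau\le R$, $v_\tau^2\le2d/c_\tau$ and $k_1\le C$ persist. The gradient bound in (6.2) holds in the limit for every $s>0$. Since $\operatorname{tr}W>0$, the uniform local $C^2$ bounds follow. ∎

## 7. Existence

The following compactness statement does not use (M).

**Proposition 10.** *Let $0<\chi\in C^\infty(\mathbb H^{n+1})$. Let $\Omega_j\subset\Omega$ be open sets that eventually contain every compact subset of $\Omega$. Let $u_j\in C^\infty(\Omega_j)\cap C(\overline{\Omega_j})$ be positive solutions of (E) with $\theta=\theta_j\to0$, and with $u_j=\varepsilon_j\to0$ on $\partial\Omega_j$. Suppose that $1/u_j$ and $|Du_j|$ are locally uniformly bounded. Then a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ to a solution of (P) with $\psi=t\chi$.*

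*Proof.* **Step 1: an upper bound.** By Lemma 4, $u_j\le R$. For $0<s<R$ put $m(s)=\min_{\overline\Omega\times[s,R]}\chi$. We claim that if $\tau<\min\{m(s),1/(2R)\}$, then
$$u_j\le v_\tau+s\quad\text{in }\Omega_j\text{ for large }j.\tag{7.1}$$
Otherwise, for infinitely many $j$, the function $u_j-v_\tau-s$ has a positive interior maximum. There $u_j>s$ and
$$W[u_j]<W[v_\tau+s]\le W[v_\tau].$$
The middle matrix is at most $(C+1/s)I$, and $W[u_j]$ has positive trace. So $W[u_j]$ is bounded at these points. Hence
$$m(s)\le F_{\theta_j}(W[u_j])=F_0(W[u_j])+o(1)\le\tau+o(1),$$
a contradiction. Since $s$ is arbitrary, (7.1) shows that any locally uniform limit of $u_j$ tends to zero at $\partial\Omega$.

**Step 2: strict separation.** We use the perturbation argument of [TU, SS]. Fix a ball $B_\rho(x_0)\Subset\Omega$, and $m_0>0$ such that $\chi(x,u_j)\ge m_0$ on it. For $\delta>0$ put
$$s=\delta\rho^2/2,\qquad\tilde v=v_\tau-s+\delta|x-x_0|^2.$$
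By Proposition 9, we can fix $\delta$ so small that $\tilde v>0$ and $F_0(W[\tilde v])\le\tau+m_0/3$ on the ball, *for every* $\tau$. Only then fix $\tau<\min\{m(s),m_0/3,1/(2R)\}$.

For large $j$ we have $F_{\theta_j}(W[\tilde v])<m_0$ on the ball. On its boundary, $\tilde v=v_\tau+s\ge u_j$ by (7.1). By (C), $u_j\le\tilde v$ inside. Therefore
$$u_j\le v_\tau-s/2\quad\text{on }B_{\rho/2}(x_0).\tag{7.2}$$

**Step 3: the cutoff.** Let $\Phi(x,t)=v_\tau(x)-t-s/4$. Choose a smooth domain $\Omega'\Subset\Omega$ containing $\{v_\tau\ge s/4\}$. The graphs $\Sigma_j$ of $u_j$ over $\overline{\Omega'}$ lie in a fixed compact set $Z\subset\Omega\times(0,\infty)$, and $\Phi<0$ on $\partial\Sigma_j$.

On the compact set $Z\cap\{\Phi\ge0\}$, the level sets of $\Phi$ are downward translates of the graph of $v_\tau$. Downward translation increases $W$. So (2.3) gives $\delta_1>0$ with
$$\mathcal M\Phi|_{D\Phi^\perp}-\delta_1I\in K\quad\text{on }Z\cap\{\Phi\ge0\}.$$

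Let $\Pi$ be any hyperplane, with unit normal $\nu$. Choose $\mathbf n=\pm D\Phi/|D\Phi|$ so that $\mathbf n\cdot\nu\ge0$. The reflection $O$ in $(\mathbf n+\nu)^\perp$ maps $\Pi$ isometrically onto $D\Phi^\perp$; the same identification is used in [QY]. For $e\in\Pi$ we have $|Oe-e|\le\sqrt2\,|\mathbf n\cdot e|$. By Cauchy's inequality, for a large constant $\Lambda$,
$$\mathcal M\Phi(e,e)+\Lambda(D\Phi\cdot e)^2\ge\mathcal M\Phi(Oe,Oe)-\delta_1|e|^2\qquad(e\in\Pi).$$

Set $\eta=e^{\Lambda\Phi}-1$. Then $\mathcal M\eta=\Lambda e^{\Lambda\Phi}(\mathcal M\Phi+\Lambda D\Phi\otimes D\Phi)$. On $Z\cap\{\eta>0\}$, its restriction to every hyperplane therefore lies in $K$.

Lemma 6 gives $\eta_+^4k_1\le C$ on $\Sigma_j$. By (7.2), $k_1[u_j]$ is uniformly bounded above on $B_{\rho/2}(x_0)$. Since $x_0$ was arbitrary, the compactness statement of Section 2 finishes the proof. ∎

**Proof of Theorem 1, (a)⇒(b).** Let $\chi=\psi/t$ and $\varepsilon_j\to0$. By (M), $\chi$ is bounded on $\overline\Omega\times(0,R]$. So Lemma 7 applies for large $j$, with $\tau=\min\{1,\min_{\overline\Omega}\chi(\cdot,\varepsilon_j)\}$.

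The gradient bound of that lemma does not depend on $\theta$. We can therefore choose $\theta_j\to0$ so that the solutions $u_j$ satisfy $\theta_j\le\mu^2$ on $\overline\Omega$. Lemmas 4 and 8 give locally uniform bounds for $1/u_j$ and $|Du_j|$. Proposition 10 gives a solution of (P).

If $u$ and $v$ are solutions and $u-v$ has a positive maximum, then (C) gives $\chi(x,u)<\chi(x,v)$ there. This contradicts $\chi_t\ge0$, so the solution is unique. ∎

**Proof of Theorem 2.** Here $K=\Gamma_n$, so (B) holds automatically. Let $\Omega_\varepsilon=\{\underline u>\varepsilon\}$. We use Sui's result [S, Theorem 1.1], as recalled in [SS, §§1–2]. For small $\varepsilon$ there is a smooth strictly locally convex solution $u^\varepsilon\ge\underline u$ of the equation in $\Omega_\varepsilon$, with boundary value $\varepsilon$. These solutions have uniform $C^1$ bounds on compact subsets of $\Omega$. This result does not involve a homogeneous solution. Proposition 10 with $\theta_j=0$ now gives a solution $u\ge\underline u$ of (P). ∎

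## 8. Necessity of the boundary condition

The implication (b)⇒(c) follows by taking $\psi=t^2$. The implication (c)⇒(a) follows from the next statement, which completes the proof of Theorem 1.

**Proposition 11.** *If $\psi$ satisfies (M) and (P) has a solution $u$, then*
$$f(-\kappa^\partial(x),0)\le\lim_{t\to0}\psi(x,t)/t\quad\text{for all }x\in\partial\Omega.$$

*Proof.* Suppose this fails at the origin. Use principal coordinates with inner normal $e_n$, and put $a=\kappa^\partial(0)$. Choose $\beta,\tau>0$ with
$$f((-a,0)-\beta\mathbf j)>\tau>\lim_{t\to0}\chi(0,t).$$
By continuity and (M), $\chi<\tau$ near the origin of $\mathbb R^{n+1}$. Since $(-a,0)\in K$, we also have $\mathbf j\in K$. Lemma 4 then gives $u^2\ge c'd$.

Let $U=\{(x,t):x\in\Omega,\ 0\le t<u(x)\}$ and $\zeta=(x',t)$, and put
$$g_0=\tfrac12\sum a_ix_i^2-\tfrac\beta2t^2+\tfrac\beta4|\zeta|^2.$$
Because $u^2\ge c'd$, there is $\Lambda>0$ such that all points near the origin with $t\ge0$ and $x_n>g_0+\Lambda|\zeta|^2$ lie in $U$. By (2.4), we can fix $\alpha>0$ with $-\mathcal MP_\alpha\in K$. For small $\rho$ and $0<s\le2\Lambda\rho^2$, define
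$$g=g_0+\Lambda\rho^{-\alpha}P_\alpha,\qquad M_s=\{x_n=g(\zeta)+s:\ |\zeta|\le\rho,\ t\ge0\}.$$

We have $-\mathcal Mg_0=\operatorname{diag}((-a,0)-\beta\mathbf j)$. Concavity and homogeneity give $F_0(-\mathcal Mg)\ge f((-a,0)-\beta\mathbf j)$. Moreover $\mathcal Mg$ is bounded independently of $\rho$, and $Dg=O(\rho)$. Apply (2.3) to $\Phi=x_n-g$. For small $\rho$ it gives
$$F_0(W[M_s])>\tau>\chi\quad\text{on }M_s\cap\{t>0\}.\tag{8.1}$$

The surface $M_{2\Lambda\rho^2}$ lies in $U$. For every $s$, the edge $|\zeta|=\rho$ of $M_s$ lies in $U$, because $g\ge g_0+\Lambda\rho^2$ there. The edge $t=0$ also lies in $U$ for small $\rho$, because there $g\ge\frac12\sum a_ix_i^2+\frac\beta4|x'|^2$.

Now decrease $s$. A first contact with the graph of $u$ would be at an interior point of $M_s$, from inside $U$, with the same normal. At that point $W[u]\ge W[M_s]$, which contradicts (8.1). Hence $M_s\subset U$ for all small $s>0$.

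However, $g(0,t)=-\frac\beta4t^2+2\Lambda\rho^{-\alpha}t^{2+\alpha}$ is negative for small $t>0$. So for small $s$, the surface $M_s$ contains a point whose projection lies outside $\Omega$. This is a contradiction. ∎

## References

- [BCD] S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017), 1–16.
- [GS] B. Guan, J. Spruck, *Hypersurfaces of constant curvature in hyperbolic space II*, J. Eur. Math. Soc. 12 (2010), 797–817; numbering as in arXiv:0810.1781.
- [GSX] B. Guan, J. Spruck, L. Xiao, *Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space*, J. Differential Geom. 96 (2014), 201–222.
- [JJ] H. Jiao, Y. Jiao, *The Pogorelov estimates for degenerate curvature equations*, arXiv:2207.00863.
- [Kr] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.
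- [MY] Mei, Yan, *The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space*, arXiv:2609.01104.
- [QY] Qiu, Yan, *Interior curvature estimates for the graphical scalar curvature equation in all dimensions*, arXiv:2609.02581.
- [Sa] M. V. Safonov, *On the classical solution of nonlinear elliptic equations of second order*, Math. USSR-Izv. 33 (1989), 597–612.
- [SUW] W. Sheng, J. Urbas, X.-J. Wang, *Interior curvature bounds for a class of curvature equations*, Duke Math. J. 123 (2004), 235–264.
- [ShS] S. Shi, Z. Sui, *The asymptotic Plateau problem for $p$-convex hypersurfaces in hyperbolic space*, arXiv:2609.34751.
- [S] Z. Sui, *Convex hypersurfaces with prescribed scalar curvature and asymptotic boundary in hyperbolic space*, Calc. Var. PDE 60 (2021), 45.
- [SS] Z. Sui, W. Sun, *Smooth solutions to asymptotic Plateau type problem in hyperbolic space*, arXiv:2104.09751.
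- [SS2] Z. Sui, W. Sun, *Lipschitz continuous hypersurfaces with prescribed curvature and asymptotic boundary in hyperbolic space*, arXiv:2010.03479.
- [TU] N. Trudinger, J. Urbas, *On second derivative estimates for equations of Monge–Ampère type*, Bull. Austral. Math. Soc. 30 (1984), 321–334.
- [W] B. Wang, *Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity*, arXiv:2609.01565.
- [Z] J. Zhou, *A comparison Pogorelov estimate for graphical $\sigma_k$-curvature equations*, arXiv:2610.03062.
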